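\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Lb}{\bar{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\intw}[1]{\left\langle #1 \right\rangle}
\newcommand{\ep}{\hfill $\Box$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\newtheorem{notn}{Notation}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Intertwining diffusions: a short proof]{A short proof of the intertwining theorem for diffusions}
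\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diffusion processes, Diaconis--Fill coupling, intertwining, Markov functions, wave equations}
\subjclass[2020]{60J60, 60J35, 35L10}

\begin{abstract}
Budway, Pal and Shkolnikov showed that a stochastic kernel solving a hyperbolic equation gives rise to an explicit intertwining coupling of two diffusions. We give a short, self-contained proof of their theorem and of its converse, allowing degenerate coefficients and oblique reflection as they do. The theorem follows from one identity: integrating it in space gives the intertwining, and differentiating it in time gives the infinitesimal Bayes' condition. The original proof uses the joint continuity of the kernel and of its gradient. We need neither for the intertwining, and only a local lower bound on the kernel for the Bayes' condition. An example shows that this bound cannot be omitted.
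\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two Markov semigroups are intertwined when a stochastic kernel carries one of them into the other.

\begin{defn}
Let $(P_t)$ and $(Q_t)$ be Markov semigroups on $\mX$ and $\mY$, and let $L$ be a stochastic kernel from $\mY$ to $\mX$. We write $Q\intw{L}P$, and call $L$ a link, if $Q_tLf=LP_tf$ for all $t\ge0$ and all bounded measurable $f$ on $\mX$.
\end{defn}

One would like to recognize this relation from the generators, and to realize it by a coupling of the two processes. For Markov chains such couplings were built by Diaconis and Fill \cite{DF} and by Fill \cite{Fi}. For diffusions both problems were solved by Budway, Pal and Shkolnikov \cite{BPS}, and our purpose is to give a simpler proof of their result. The couplings in question are the following.

\begin{defn}\label{idef}
Let $X$ and $Y$ be diffusions with semigroups $(P_t)$ and $(Q_t)$ and unspecified initial laws. A diffusion $Z=(Z_1,Z_2)$ on $\mX\times\mY$ is an intertwining of $X$ and $Y$ with link $L$, written $Z=Y\intw{L}X$, if:
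\begin{enumerate}[(i)]
\item $Z_1\stackrel{d}{=}X$, $Z_2\stackrel{d}{=}Y$, and the law of $Z_1(0)$ given $Z_2(0)$ is $L(Z_2(0),\cdot)$;
\item $Q\intw{L}P$;
\item $Z_1$ has the Markov property in the filtration of $Z$;
\item for each $t\ge0$, the law of $Z_1(t)$ given $(Z_2(s),\,0\le s\le t)$ is $L(Z_2(t),\cdot)$.
\end{enumerate}
\end{defn}

We work in the setting of \cite{BPS}. The diffusions $X$ and $Y$ live in $\mX\subset\rr^m$ and $\mY\subset\rr^n$ and have generators
\[
\mA^X=\sum_{i} b_i(x)\,\partial_{x_i}+\frac12\sum_{i,j}a_{ij}(x)\,\partial_{x_i}\partial_{x_j},\qquad
\mA^Y=\sum_{k} \gamma_k(y)\,\partial_{y_k}+\frac12\sum_{k,l}\rho_{kl}(y)\,\partial_{y_k}\partial_{y_l}.
\]
The coefficients are continuous, and the matrices $a$, $\rho$ are positive semidefinite. A function is $C^k$ on a set if it extends to a $C^k$ function on an open neighborhood of that set. Feller semigroups act on the space $C_0$ of continuous functions vanishing at infinity, and $\mD(\cdot)$ is the domain of a generator in $C_0$. The subscript $c$ indicates compact support, and a prime on a vector indicates its transpose. The next two assumptions are in force throughout.

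\begin{asmp}\label{asmp1}
Each of $X$, $Y$ satisfies one of two conditions, which we state for $Y$.
\begin{enumerate}[(a)]
\item The set $\mY$ is open, the SDE associated with $\mA^Y$ is well-posed, and its solution stays in $\mY$ and is a Feller process. The space $C_c^\infty(\mY)$ is a core for $\mA^Y$.
\item The set $\mY$ is closed with $C^2$ boundary. The SDE associated with $\mA^Y$, with reflection along a $C^2$ vector field whose inward normal component is uniformly positive, is well-posed (see \cite{KR}), and its solution is a Feller process. The space $C_c^\infty(\mY)\cap\mD(\mA^Y)$ is dense in $\mD(\mA^Y)$ for the uniform norm.
\end{enumerate}
\end{asmp}

In both cases $Y$ is a continuous semimartingale with $\dd\langle Y_k,Y_l\rangle=\rho_{kl}(Y)\,\dd t$.

\begin{asmp}\label{asmp2}
The stochastic kernel $L$ has the following properties.
\begin{enumerate}[(i)]
\item It has a density, $Lf(y)=\int_\mX\Lambda(y,x)f(x)\,\dd x$, and it maps $C_0(\mX)$ into $C_0(\mY)$.
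\item For each $x$, the function $\Lambda(\cdot,x)$ is strictly positive and $C^1$. We put $V=\log\Lambda$.
\item For each $x$, $\Lambda(\cdot,x)\in\mD(\mA^Y)$. The function $\mA^Y\Lambda$ is jointly continuous, and it is bounded on $\mY\times K$ whenever $K\subset\mX$ is compact.
\item For each $y$, the measure $\Lambda(y,x)\,\dd x$ is in the domain of the adjoint $(\mA^X)^*$.
\end{enumerate}
\end{asmp}

The hyperbolic equation $(\mA^X)^*\Lambda=\mA^Y\Lambda$ of \cite{BPS} is the statement that
\begin{equation}\label{PDE}
\int_\mX\Lambda(y,x)\,\mA^Xf(x)\,\dd x=\int_\mX\mA^Y\Lambda(y,x)\,f(x)\,\dd x,\qquad y\in\mY,\ f\in\mD(\mA^X).
\end{equation}

We call $h\in C_c^\infty(\mX\times\mY)$ a \emph{test function} if it satisfies the boundary conditions of $X$ and $Y$, that is, if $h(\cdot,y)\in\mD(\mA^X)$ and $h(x,\cdot)\in\mD(\mA^Y)$ for all $x,y$. By It\^o's formula, this is automatic in case (a) and follows from the Neumann conditions in case (b). For a test function $h$ we set
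\[
\mB h=\mA^Yh+(\nabla_yV)'\,\rho\,\nabla_yh.
\]

Applied to a single time step of length $t$, the construction of \cite{DF} produces the kernel
\[
\tilde R_t\big((x_0,y_0),\dd(x,y)\big)=P_t(x_0,\dd x)\,\frac{Q_t(y_0,\dd y)\,\Lambda(y,x)}{\int_\mY Q_t(y_0,\dd\tilde y)\,\Lambda(\tilde y,x)}.
\]
These kernels need not form a semigroup. A Feller process $Z$ on $\mX\times\mY$ with semigroup $(R_t)$ satisfies the \emph{infinitesimal Bayes' condition} if, for each $h\in C_c^\infty(\mX\times\mY)$ in the domain of its generator and each point $(x_0,y_0)$,
\begin{equation}\label{Bayes}
R_th(x_0,y_0)=\tilde R_th(x_0,y_0)+o(t),\qquad t\downarrow0.
\end{equation}

Finally, as in \cite{BPS}, a \emph{diffusion with generator $\mA^Z=\mA^X+\mB$ and the boundary conditions of $X$ and $Y$} is a Feller process that solves the associated SDE (with reflection) from every starting point, and for which each element $h$ of
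\[
\mC:=C_c^\infty(\mX\times\mY)\cap\mD(\mA^Z)
\]
is a test function with $\mA^Zh=\mA^Xh+\mB h$. We can now state the main result, which is Theorem~1 of \cite{BPS}.

\begin{thm}\label{main1}
Let $Z=(Z_1,Z_2)$ be a diffusion with generator $\mA^Z=\mA^X+\mB$ and the boundary conditions of $X$ and $Y$, and let $\mC$ be a core for $\mA^Z$. Suppose that $\Lambda$ solves \eqref{PDE}, and that $Z_1(0)$ has conditional density $\Lambda(y,\cdot)$ given $Z_2(0)=y$. Then $Z=Y\intw{L}X$.

Moreover, $Z$ satisfies the infinitesimal Bayes' condition if $\Lambda$ is continuous in $x$ or, more generally, if
\begin{equation}\label{lower}
\inf_{x\in K}\Lambda(y,x)>0\quad\text{for every $y\in\mY$ and every compact $K\subset\mX$}.
\end{equation}
\end{thm}

\begin{rmk}\label{rmk:cont}
Continuity of $\Lambda$ in $x$ is not listed among the assumptions in \cite{BPS}. However, the proof of \eqref{Bayes} given there invokes the joint continuity of both $\Lambda$ and $\nabla_y\Lambda$ (see Step~1 in the proof of their Theorem~2), which is stronger than \eqref{lower}. Some such hypothesis has to be read into the statement: Section~\ref{sec:example} shows that \eqref{Bayes} can fail under the listed assumptions alone.
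\end{rmk}

The converse, Theorem~2 of \cite{BPS}, comes out of the same computation.

\begin{thm}\label{main2}
\begin{enumerate}[(i)]
\item If $Q\intw{L}P$, then $\Lambda$ solves \eqref{PDE}, and $L\mA^Xf=\mA^YLf$ for all $f\in\mD(\mA^X)$.
\item Suppose that \eqref{lower} holds and that $\nabla_yV$ is jointly continuous, as is the case when $\Lambda$ and $\nabla_y\Lambda$ are jointly continuous. Let $Z$ be a Feller process on $\mX\times\mY$ with generator $\mG$. Then every test function $h$ satisfying \eqref{Bayes} at all points belongs to $\mD(\mG)$, and $\mG h=\mA^Xh+\mB h$.
\end{enumerate}
\end{thm}

The remaining material is arranged in three parts.
\begin{enumerate}[(i)]
\item The subsection below describes earlier work and what our proof takes from it.
\item Section~\ref{sec:proofs} proves both theorems. It uses only basic stochastic calculus and basic properties of Feller semigroups, as in \cite[Chapters III, IV and VII]{RY}.
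\item Section~\ref{sec:example} contains the example announced in Remark~\ref{rmk:cont}. The proofs do not depend on it.
\end{enumerate}

\subsection{A short account of earlier work.}
Rogers and Pitman \cite{RP} showed that an intertwining relation forces a function of a Markov process to be Markov, and they identified the conditional law of the process given that function. Step~3 below contains their argument. The kernel $\tilde R_t$ is due to Diaconis and Fill \cite{DF}, and Fill \cite{Fi} obtained a coupling of continuous time chains by differentiating it at $t=0$; see also Swart \cite{Sw}. Hudec \cite{Hu} carried out this program for a Wright--Fisher diffusion and a pure birth process. Sun \cite{Su} extended the variant of Theorem~\ref{main1} for moving boundaries, \cite[Theorem~3]{BPS}, which we do not treat. One can also pass from an identity between generators to conditional laws by the Markov mapping theorem of Kurtz \cite{Ku}, as in \cite[Appendix~A]{OC}. We do not need that theorem.

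The closest work is \cite{BPS} itself. We keep its plan, also followed in \cite{Hu}, of lifting $L$ to a link between $Y$ and $Z$ by means of a product rule. We replace each of the three technical arguments by which the proof is carried out there.

First, since $\Lambda$ is only $C^1$, the product rule in \cite{BPS} rests on an appendix that identifies the martingale part of a $C^1$ function of a semimartingale, through discretization, localization and $L^2$ estimates. Only one bracket is needed, and we get it from the smooth case by a Lipschitz bound. The formula for this bracket is classical, see Meyer \cite[Chapter~VI]{Me} and F\"ollmer \cite{Fo}, but we include its proof.

Second, \cite{BPS} exchanges $\mA^Y$ with the integral over $x$ through uniform approximation by Riemann sums and two appeals to closedness, and then uses uniqueness for a Cauchy problem. We keep the product rule in integrated form, so that the exchange is an application of Fubini's theorem and needs no regularity in $x$. (Fubini's theorem is used in this way for functions of $x$ alone in the proof of \cite[Theorem~4]{BPS}.) The passage from generators to semigroups is then standard; compare \cite[Section~2.1]{Hu}.

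Third, the proof of \eqref{Bayes} in \cite{BPS} uses exponential bounds on exit probabilities, which at the boundary require a change of coordinates and the Lipschitz property of the Skorokhod map. It then expands a quotient with three error terms. We use instead an exact differential equation, \eqref{quot}, for the posterior law that appears in $\tilde R_t$. No exit estimate is needed, and the boundary requires no separate treatment anywhere in the proof.

\section{Proofs of the two theorems}\label{sec:proofs}

\begin{notn}
On functions of $(x,y)$, the operator $Q_t$ acts in $y$ with $x$ held fixed. Functions on $\mX$ or on $\mY$ are also regarded as functions on $\mX\times\mY$. The semigroup of $Z$ is $(R_t)$, and $\Lb$ is the stochastic kernel from $\mY$ to $\mX\times\mY$ given by
\[
\Lb h(y)=\int_\mX\Lambda(y,x)\,h(x,y)\,\dd x.
\]
\end{notn}

\noindent\textbf{Proof of Theorem \ref{main1}.} Step~1 establishes an identity. Steps 2 and 3 integrate it in $x$ to obtain the intertwining, and Step~4 differentiates it in $t$ to obtain \eqref{Bayes}.

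\medskip

\noindent\textbf{Step 1.} We show that, for every test function $h$,
\begin{equation}\label{key}
Q_t(\Lambda h)=\Lambda h+\int_0^tQ_s\big(\Lambda\,\mB h+h\,\mA^Y\Lambda\big)\,\dd s\quad\text{on }\mX\times\mY.
\end{equation}
Fix $x$, and put $g=\Lambda(\cdot,x)$ and $\phi=h(x,\cdot)$. By Dynkin's formula, $g(Y)$ and $\phi(Y)$ are continuous semimartingales with drifts $\mA^Yg(Y)$ and $\mA^Y\phi(Y)$.

To find their bracket, take an open set $O\supset\mY$ on which $g$ is $C^1$, and smooth functions $g_k$ with $\nabla g_k\to\nabla g$ locally uniformly on $O$. The path $Y([0,t])$ has a (random) compact neighborhood $N\subset O$. Along all sufficiently fine partitions of $[0,t]$, the mean value theorem bounds the increments of $(g-g_k)(Y)$ by $\sup_N|\nabla(g-g_k)|$ times those of $Y$. Summing squares and letting the mesh tend to zero gives
\[
\big\langle(g-g_k)(Y)\big\rangle_t\le\sup_N|\nabla(g-g_k)|^2\int_0^t\operatorname{tr}\rho(Y(s))\,\dd s\longrightarrow0,\qquad k\to\infty.
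\]
Hence, by the Kunita--Watanabe inequality and It\^o's formula for $g_k$ and $\phi$,
\[
\big\langle g(Y),\phi(Y)\big\rangle_t=\lim_{k\to\infty}\big\langle g_k(Y),\phi(Y)\big\rangle_t=\int_0^t\big((\nabla g)'\rho\,\nabla\phi\big)(Y(s))\,\dd s.
\]
Integration by parts now shows that $(g\phi)(Y(t))-\int_0^tF(Y(s))\,\dd s$ is a local martingale, where
\[
F=g\,\mA^Y\phi+(\nabla g)'\rho\,\nabla\phi+\phi\,\mA^Yg=\Lambda\,\mB h+h\,\mA^Y\Lambda.
\]
It is a martingale because $g\phi$ and $F$ belong to $C_c(\mY)$. Taking expectations gives \eqref{key}.

\medskip

\noindent\textbf{Step 2.} We show that the diagram in Figure~\ref{fig:lift} commutes, that is,
\begin{equation}\label{lift}
\Lb R_t=Q_t\Lb,\qquad t\ge0.
\end{equation}

\begin{figure}[t]
\centerline{
\xymatrix@C=7em@R=3.5em{
Z_2(s) \ar[d]_{\Lb} \ar[r]^{Q_t} & Z_2(s+t) \ar[d]^{\Lb} \\
Z(s) \ar[r]^{R_t} & Z(s+t)
}
}
\caption{The lifted link.}
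\label{fig:lift}
\end{figure}

Let $h\in\mC$. The functions $\mB h=\mA^Zh-\mA^Xh$ and $h\,\mA^Y\Lambda$ belong to $C_c(\mX\times\mY)$, and $\int_\mX\Lambda\,\dd x=1$. We may therefore integrate \eqref{key} in $x$ and apply Fubini's theorem. Since $\int_\mX h\,\mA^Y\Lambda\,\dd x=\int_\mX\Lambda\,\mA^Xh\,\dd x$ by \eqref{PDE}, the result is
\begin{equation}\label{integrated}
Q_t\Lb h=\Lb h+\int_0^tQ_s\Lb\mA^Zh\,\dd s.
\end{equation}
This extends to all $h\in\mD(\mA^Z)$, because $\mC$ is a core and $Q_s$, $\Lb$ are contractions.

The operator $\Lb$ maps $C_0(\mX\times\mY)$ into $C_0(\mY)$: it sends a product $f(x)g(y)$ of $C_0$ functions to $g\,Lf$, and such products span a dense subspace. Thus \eqref{integrated} says that $\Lb h\in\mD(\mA^Y)$ and $\mA^Y\Lb h=\Lb\mA^Zh$ for every $h\in\mD(\mA^Z)$. For such $h$ we also have $R_sh\in\mD(\mA^Z)$, so that
\[
\frac{\dd}{\dd s}\,Q_{t-s}\Lb R_sh=Q_{t-s}\big(\Lb\mA^Z-\mA^Y\Lb\big)R_sh=0,\qquad 0<s<t.
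\]
Hence the two stochastic kernels in \eqref{lift} agree on $\mD(\mA^Z)$. This space is dense in $C_0(\mX\times\mY)$, so they are equal.

\medskip

\noindent\textbf{Step 3.} We verify Definition~\ref{idef}. Let $f$ be bounded and measurable on $\mX$. From any starting point $(x,y)$ of $Z$, the component $Z_1$ solves the well-posed equation of $X$, so $R_tf(x,y)=P_tf(x)$. Together with the Markov property of $Z$, this gives $Z_1\stackrel{d}{=}X$ and (iii). Applying \eqref{lift} to $f$ then gives (ii).

Next, let $\nu$ be the law of $Z_2(0)$, so that $Z(0)$ has law $\nu\Lb$. Take times $0=t_0<\dots<t_k=t$ with gaps $s_i=t_i-t_{i-1}$, and bounded measurable functions $g_0,\dots,g_k$ on $\mY$, acting as multiplication operators. These commute with $\Lb$. By \eqref{lift} we can therefore move $\Lb$ from left to right:
\begin{align*}
\ev\Big[f(Z_1(t))\prod_{i=0}^kg_i(Z_2(t_i))\Big]
&=\nu\,\Lb\,g_0R_{s_1}g_1\cdots R_{s_k}g_k\,f\\
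&=\nu\,g_0Q_{s_1}g_1\cdots Q_{s_k}g_k\,Lf.
\end{align*}
The case $f=1$ shows that $Z_2\stackrel{d}{=}Y$, which completes (i). The last expression is consequently equal to $\ev\big[Lf(Z_2(t))\prod_ig_i(Z_2(t_i))\big]$, and (iv) follows by the monotone class theorem. Thus $Z=Y\intw{L}X$.

\medskip

\noindent\textbf{Step 4.} For $h\in\mC$ we have $R_th=h+t(\mA^Xh+\mB h)+o(t)$. So \eqref{Bayes} follows from the next claim with $\mH=\mC$.

\medskip

\noindent\textbf{Claim:} Assume \eqref{lower}. Let $\mH$ be a set of test functions, dense in $C_0(\mX\times\mY)$, such that $\mB h$ is continuous for each $h\in\mH$. Then, for each $h\in\mH$,
\begin{equation}\label{expansion}
\tilde R_th=h+t\,(\mA^Xh+\mB h)+o(t)\quad\text{pointwise as }t\downarrow0.
\end{equation}

\smallskip

Fix $(x_0,y_0)$ and a compact set $K\subset\mX$. In this step $Q_t(\cdot)$ is always evaluated at $y_0$, and so is a function of $x$. For $f\in C_0(\mX\times\mY)$ consider the posterior mean
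\[
\pi_tf=\frac{Q_t(\Lambda f)}{Q_t\Lambda}.
\]
It satisfies $|\pi_tf|\le\|f\|_\infty$ and $\tilde R_tf(x_0,y_0)=P_t(\pi_tf)(x_0)$. For $h\in\mH$, the quotient rule, \eqref{key} and $\partial_tQ_t\Lambda=Q_t\mA^Y\Lambda$ give
\begin{equation}\label{quot}
\partial_t\,\pi_th=\pi_t(\mB h)+\frac{Q_t\big((h-\pi_th)\,\mA^Y\Lambda\big)}{Q_t\Lambda}.
\end{equation}
For $x\in K$ we have $|\mA^Y\Lambda|\le C$, and hence $Q_t\Lambda\ge\inf_K\Lambda(y_0,\cdot)-Ct$. By \eqref{lower}, there is a constant $C_1$ such that for small $t$ the last term in \eqref{quot} is bounded in absolute value on $K$ by $C_1\,Q_t|h-\pi_th|$.

We use \eqref{quot} twice. First, its right-hand side is bounded on $K$ for small $t$, so that
\begin{equation}\label{conv}
\pi_tf\longrightarrow f(\cdot,y_0)\quad\text{uniformly on $K$ as }t\downarrow0
\end{equation}
for all $f\in\mH$. By density, \eqref{conv} holds for all $f\in C_0(\mX\times\mY)$, and in particular for $f=\mB h$. Second, \eqref{conv} and the uniform continuity of $h$ show that $Q_t|h-\pi_th|\to0$ uniformly on $K$. The right-hand side of \eqref{quot} therefore tends to $\mB h(\cdot,y_0)$ uniformly on $K$, and
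\[
\pi_th=h(\cdot,y_0)+t\,\mB h(\cdot,y_0)+o(t)\quad\text{uniformly on }K.
\]
Choose $K$ to be the projection of the support of $h$ to $\mX$. Outside $K$ the functions $\pi_th$, $h$ and $\mB h$ vanish, so the expansion is uniform on all of $\mX$. Now apply $P_t$ at $x_0$. Since $h(\cdot,y_0)\in\mD(\mA^X)$ and $\mB h(\cdot,y_0)\in C_0(\mX)$, this yields \eqref{expansion}. \ep

\bigskip

\noindent\textbf{Proof of Theorem \ref{main2}. Step 1.} For (i) we differentiate the relation $Q_tLf=LP_tf$ at $t=0$, as in \cite{BPS}. If $f\in\mD(\mA^X)$, the right-hand side has derivative $L\mA^Xf$ in $C_0(\mY)$. Hence $Lf\in\mD(\mA^Y)$ and $\mA^YLf=L\mA^Xf$.

Next, fix $y$ and let $\mu$ be the finite signed measure $(\mA^X)^*\Lambda(y,\cdot)$. For $f\in C_c(\mX)$, the identity $P_tf-f=\mA^X\int_0^tP_sf\,\dd s$ and Fubini's theorem give
\[
\mu\Big(\int_0^tP_sf\,\dd s\Big)=Q_tLf(y)-Lf(y)=\int_\mX f(x)\int_0^tQ_s\mA^Y\Lambda(y,x)\,\dd s\,\dd x.
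\]
Divide by $t$ and let $t\downarrow0$. By bounded convergence, $\mu$ has density $\mA^Y\Lambda(y,\cdot)$, which is \eqref{PDE}.

\medskip

\noindent\textbf{Step 2.} For (ii), note that the proofs of \eqref{key} and of the Claim did not involve $Z$. The Claim applies to the set of all test functions, since by Assumption~\ref{asmp1} the test functions of product form already span a dense subspace of $C_0(\mX\times\mY)$. Thus \eqref{Bayes} gives $(R_th-h)/t\to F:=\mA^Xh+\mB h$ pointwise, and $F\in C_0(\mX\times\mY)$.

We finish with the usual maximum principle argument. Let $w\in\mD(\mG)$ solve $w-\mG w=h-F$, and put $q=h-w$. Then $(R_tq-q)/t\to q$ pointwise. This is impossible at a positive maximum or a negative minimum of $q$, so $q=0$. Hence $h=w\in\mD(\mG)$ and $\mG h=F$. \ep

\section{On the lower bound for the kernel}\label{sec:example}

We construct an example in which all hypotheses of Theorem~\ref{main1} other than \eqref{lower} hold, while \eqref{Bayes} fails. It exploits the fact that \eqref{PDE} does not see a Lebesgue null set of values of $x$, whereas a degenerate $X$ can stay in such a set forever.

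\medskip

\noindent\textbf{The diffusions.} Let $\mX=[0,\pi]\times\rr^3$, with points $x=(\theta,\xi)$, and let $\mA^X=\partial_\theta^2$ with normal reflection. The coordinate $\xi$ does not move. Choose smooth functions $\sigma,\psi,\beta$ on $\rr$ such that:
\begin{itemize}
\item $\sigma(0)=1$, and $\sigma=0$ outside $[-1,1]$;
\item $\psi(u)=u$ on $[-1,1]$, $|\psi|\le2$, and $\partial_u\psi=0$ outside $[-2,2]$;
\item $\beta=0$ on $[-2,2]$, and $u\beta(u)<0$ for $|u|\ge3$.
\end{itemize}
Let $\mY$ be a smooth convex set obtained from $[-4,4]\times[-3,3]$ by rounding the corners within $\{|u|>3,\,|v|>2\}$, where $y=(u,v)$. Put
\[
\mA^Y=\tfrac12\sigma(u)^2\,\partial_u^2+\beta(u)\,\partial_u+(\psi(u)-v)\,\partial_v,
\]
with normal reflection. An SDE with Lipschitz coefficients and normal reflection in a smooth bounded convex domain is well-posed \cite{Ta}. Here the drift points strictly inward along $\partial\mY$. The noise is horizontal and acts only in the strip $|u|<1$, where $\partial\mY$ is horizontal. So $Y$ is in the interior at all positive times, the reflection term vanishes, and $C^\infty(\mY)\subset\mD(\mA^Y)$. Both processes satisfy Assumption~\ref{asmp1}(b). Note that $\mA^Y\psi=0$.

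\medskip

\noindent\textbf{The link.} Let $\epsilon(\theta)=\theta^4$ for $\theta>0$, and let $\epsilon(0)=1$. Define the strictly positive function
\[
\Lambda(y,x)=
\begin{cases}
c\,e^{-|\xi|^2}\big(6+|\xi|^{-2}+(v-\psi(u))\cos\theta\big),&\xi\ne0,\\[2pt]
c\,\big(v\cos\theta+3|\cos\theta|+\epsilon(\theta)\big),&\xi=0.
\end{cases}
\]
Its integral in $x$ is finite and independent of $y$, and we choose $c$ to make it equal to $1$. In both cases
\[
\mA^Y\Lambda=-c\,e^{-|\xi|^2}(v-\psi(u))\cos\theta,
\]
which is bounded and continuous. The functions $1$ and $\cos\theta$ are Neumann eigenfunctions of $\partial_\theta^2$ with eigenvalues $0$ and $-1$. It follows that Assumption~\ref{asmp2} and \eqref{PDE} hold.

\medskip

\noindent\textbf{The coupling.} The additional drift in $\mB$ acts on $u$ only. For all $\xi$, including $\xi=0$, it equals
\[
\sigma(u)^2\,\partial_uV=-\frac{\sigma(u)^2\,|\xi|^2\cos\theta}{1+|\xi|^2\big(6+(v-\psi(u))\cos\theta\big)}.
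\]
This is smooth, even and $2\pi$-periodic in $\theta$, and zero for $|u|\ge1$. So $Z$ is the Feller process obtained by solving an SDE with smooth coefficients and no reflection, with $\theta\in\rr$, and folding $\theta$ into $[0,\pi]$. The space $\mC$ consists of the $h\in C_c^\infty(\mX\times\mY)$ with $\partial_\theta h=0$ at $\theta\in\{0,\pi\}$, and these are test functions.

The smooth functions that are even and $2\pi$-periodic in $\theta$ and compactly supported in $\xi$ form a subspace of $\mC$ which is dense in $C_0(\mX\times\mY)$. It is invariant under $(R_t)$, by smooth dependence on the starting point. A dense invariant subspace of the domain is a core \cite[Proposition~1.3.3]{EK}, so $\mC$ is a core.

\medskip

\noindent\textbf{Failure of the Bayes' condition.} Take $x_0=(0,0)$, $y_0=(0,-3)$ and $h=\psi(u)\chi(\xi)$, where $\chi\in C_c^\infty(\rr^3)$ and $\chi(0)=1$. For both $Y$ and $Z$ started at these points, $u(t)$ is a centered martingale with values in $[-1,1]$. In particular, $R_th(x_0,y_0)=0$. Since $v(t)=-3e^{-t}+\int_0^te^{s-t}u(s)\,\dd s$, we have $\ev[v(t)]=-3e^{-t}$ and
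\[
\kappa(t):=\ev[u(t)v(t)]=\int_0^te^{s-t}\,\ev[u(s)^2]\,\dd s=\frac{t^2}{2}+o(t^2).
\]
In the notation of Step~4,
\[
\pi_th(\theta,0)=\frac{\kappa(t)\cos\theta}{3|\cos\theta|-3e^{-t}\cos\theta+\epsilon(\theta)},
\qquad
|\pi_th(\theta,0)|\le\frac{\kappa(t)}{3(1-e^{-t})}=O(t).
\]
For $X$ started at $x_0$ we have $\theta(t)>0$ almost surely for each $t>0$, and $\theta(t)^4/t\to0$ in probability. Hence $t^{-1}\pi_th(X(t))\to1/6$ in probability, and bounded convergence gives
\[
\tilde R_th(x_0,y_0)-R_th(x_0,y_0)=\frac t6+o(t).
\]
Thus \eqref{Bayes} fails, although the first conclusion of Theorem~\ref{main1} applies to $Z$.

\begin{thebibliography}{BPS}

\bibitem[BPS]{BPS} B.~Budway, S.~Pal, and M.~Shkolnikov, \emph{Intertwining diffusions and wave equations}, arXiv:1306.0857. References are to the revised, three-author version.

\bibitem[DF]{DF} P.~Diaconis and J.~A.~Fill, \emph{Strong stationary times via a new form of duality}, Ann. Probab. \textbf{18} (1990), 1483--1522.

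\bibitem[EK]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, New York, 1986.

\bibitem[Fi]{Fi} J.~A.~Fill, \emph{Strong stationary duality for continuous-time Markov chains. Part I: Theory}, J. Theoret. Probab. \textbf{5} (1992), 45--70.

\bibitem[F\"o]{Fo} H.~F\"ollmer, \emph{Calcul d'It\^o sans probabilit\'es}, S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, 143--150.

\bibitem[Hu]{Hu} T.~Hudec, \emph{Intertwining of the Wright--Fisher diffusion}, arXiv:1701.05418.

\bibitem[KR]{KR} W.~Kang and K.~Ramanan, \emph{On the submartingale problem for reflected diffusions in domains with piecewise smooth boundaries}, Ann. Probab. \textbf{45} (2017), 404--468.

\bibitem[Ku]{Ku} T.~G.~Kurtz, \emph{Martingale problems for conditional distributions of Markov processes}, Electron. J. Probab. \textbf{3} (1998), no.~9.

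\bibitem[Me]{Me} P.-A.~Meyer, \emph{Un cours sur les int\'egrales stochastiques}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math. 511, Springer, 1976, 245--400.

\bibitem[OC]{OC} N.~O'Connell, \emph{Interacting diffusions on positive definite matrices}, arXiv:1910.03389.

\bibitem[RP]{RP} L.~C.~G.~Rogers and J.~W.~Pitman, \emph{Markov functions}, Ann. Probab. \textbf{9} (1981), 573--582.

\bibitem[RY]{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, Berlin, 1999.

\bibitem[Su]{Su} Y.~Sun, \emph{Laguerre and Jacobi analogues of the Warren process}, with an appendix by A.~Sarantsev, arXiv:1610.01635.

\bibitem[Sw]{Sw} J.~M.~Swart, \emph{Intertwining of birth-and-death processes}, arXiv:1004.5515.

\bibitem[Ta]{Ta} H.~Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. \textbf{9} (1979), 163--177.

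\end{thebibliography}

\end{document}
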